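\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\bigskip}

\begin{document}

\title{Maxima of the Q-index: a short proof for forbidden odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $q(G)$ for the largest signless Laplacian eigenvalue of a graph $G$, and
$S_{n,k}$ for the join of a $k$-clique with $n-k$ independent vertices. We
give a short proof of the following theorem:\medskip

For $k\geq2$ and $n\geq(4k-2)(k+3)$, every $C_{2k+1}$-free graph
$G\neq S_{n,k}$ on $n$ vertices satisfies $q(G)<q(S_{n,k})$.\medskip

Yuan proved this for $k\geq3$ and $n\geq110k^{2}$. Our proof obtains $k$
vertices of degree $n-1$ from one weighted average. The only extremal result
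it uses is the Erd\H{o}s--Gallai bound for paths.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write
$\Gamma(v)$ for its neighborhood and $d(v)$ for its degree, and we call $v$
\emph{dominating} if it is adjacent to all other vertices. For $X\subseteq
V(G)$, the subgraph induced by $X$ is $G[X]$. The numbers of edges of $G$ and
$G[X]$ are $e(G)$ and $e(X)$. The symbols $P_{k}$, $C_{k}$ and $K_{k}$ stand
for the path, the cycle and the clique on $k$ vertices. Put
$S_{n,k}=K_{k}\vee\overline{K}_{n-k}$, and let $S_{n,k}^{+}$ be $S_{n,k}$ with
one extra edge.

The signless Laplacian $Q(G)$ is the sum of the adjacency matrix and the
diagonal matrix of degrees. Its largest eigenvalue $q(G)$ is called the
$Q$-index. De Freitas, Nikiforov and Patuzzi \cite{FNP13} found the maximum
$Q$-index of $C_{4}$-free and of $C_{5}$-free graphs, and predicted the answer
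for longer cycles.

\begin{conjecture}
\label{con}\cite{FNP13} Fix $k\geq2$. For all large $n$, the unique $n$-vertex
graph of maximum $Q$-index is $S_{n,k}$ among $C_{2k+1}$-free graphs, and
$S_{n,k}^{+}$ among $C_{2k+2}$-free graphs.
\end{conjecture}

Nikiforov \cite{Nik14} proved an asymptotic form of Conjecture \ref{con}. The
even case is due to Nikiforov and Yuan \cite{NY15}, and the odd case is the
following theorem of Yuan.

\begin{theorem}
\label{Yuan}\cite{Yuan14} For $k\geq3$ and $n\geq110k^{2}$, every
$C_{2k+1}$-free graph $G\neq S_{n,k}$ on $n$ vertices satisfies
$q(G)<q(S_{n,k})$.
\end{theorem}

The proof in \cite{Yuan14} first finds one dominating vertex. It then deletes
vertices of small degree, applies the stability theorem of Ali and Staton to
what remains, excludes small components by eigenvector estimates, and merges
the large components by moving edges. It also uses the spectral bounds of
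Merris and Das, a theorem of Dirac, and the Erd\H{o}s--Gallai theorems for
paths and for cycles. Chen, Liu and Zhang \cite{CLZ21} follow a similar plan
for intersecting odd cycles. For the related problems of forbidding a fan or
an odd wheel, see \cite{WZ23} and \cite{WM26}.

We find all $k$ dominating vertices at once, after which the absence of
$C_{2k+1}$ determines the graph. No stability theorem, analysis of components
or moving of edges is needed. The result is the following theorem, which
contains Theorem \ref{Yuan} because $(4k-2)(k+3)\leq8k^{2}$ for $k\geq2$.

\begin{theorem}
\label{main} For $k\geq2$ and $n\geq(4k-2)(k+3)$, every $C_{2k+1}$-free graph
$G\neq S_{n,k}$ on $n$ vertices satisfies $q(G)<q(S_{n,k})$.
\end{theorem}

Our threshold is still quadratic in $k$, so it does not answer the question of
Li and Peng \cite{LP22} whether a linear one suffices.

Several ingredients come from earlier work. Bounding an eigenvalue through the
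row sums of a polynomial in the matrix is a standard method; see Ellingham and
Zha \cite{EZ00}. Estimating $\sum_{u\in\Gamma(v)}d(u)$ by way of a path
forbidden in $\Gamma(v)$ is done in \cite{FNP13,Nik14,Yuan14}. The idea of
routing such a path through a nonneighbor of $v$ appears in Yuan's proof that
a dominating vertex exists. What we add is a row sum estimate whose error term
is proportional to the number of missing dominating vertices
(Lemma \ref{rows}). We average it against the Perron vector, whose entries at
dominating vertices are known exactly.

\section{Some auxiliary results}

Besides the Perron--Frobenius theorem, we quote only the following classical
bound of Erd\H{o}s and Gallai, in which the case $l=0$ is trivial.

\begin{lemma}
\label{EG}\cite{ErGa59} For $l\geq0$, a $P_{l+2}$-free graph on $m$ vertices
has at most $lm/2$ edges.
\end{lemma}

In the rest of this section, $k\geq2$ and $G$ is a $C_{2k+1}$-free graph on
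$n\geq2k+1$ vertices. We first observe that dominating vertices make the rest
of $G$ sparse.

\begin{lemma}
\label{sparse} If $T$ is a set of $t$ dominating vertices of $G$, where
$1\leq t\leq k$, then $e(X)\leq(k-t)|X|$ for every $X\subseteq V(G)\setminus T$.
\end{lemma}

\begin{proof}
Let $T=\{w_{1},\ldots,w_{t}\}$, and suppose that $G-T$ contains a path $P$ on
$2(k-t)+2$ vertices. As $n\geq2k+1$, there are distinct vertices
$y_{1},\ldots,y_{t-1}$ outside $T\cup V(P)$. Joining the ends of $P$ to the
ends of the path $w_{1}y_{1}w_{2}\cdots y_{t-1}w_{t}$ (just $w_{1}$ if $t=1$)
gives a $C_{2k+1}$. Hence no such $P$ exists, and Lemma \ref{EG} applies to
$G[X]$.
\end{proof}

For the next two lemmas, let $T$ be the set of all dominating vertices of $G$,
and suppose that
\[
|T|=t=k-j,\qquad1\leq j\leq k.
\]

\begin{lemma}
\label{local} Let $v$ and $b$ be distinct nonadjacent vertices, let
$A=\Gamma(v)\setminus T$, and let $s$ be the number of neighbors of $b$ in
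$A$. Then
\[
2e(A)+s\leq(2j-2)|A|+4j.
\]
\end{lemma}

\begin{proof}
Neither $v$ nor $b$ lies in $T$. So if $t\geq1$, Lemma \ref{sparse} with
$X=A\cup\{v,b\}$ gives $e(A)+|A|+s\leq j(|A|+2)$, and the assertion follows on
doubling.

Now let $t=0$, so that $j=k$. No $P_{2k}$ in $G[A\cup\{b\}]$ has both ends in
$A$, since $v$ would close it to a $C_{2k+1}$. In particular
$2e(A)\leq(2k-2)|A|$ by Lemma \ref{EG}, which suffices if $s<2k$.

If $s\geq2k$, then $G[A\cup\{b\}]$ has no $P_{2k}$ at all. Indeed, such a path
would have the form $bu_{1}\cdots u_{2k-1}$. Then $b$ would have a neighbor
$u_{0}\in A$ outside it, and $u_{0}bu_{1}\cdots u_{2k-2}$ would be a $P_{2k}$
with both ends in $A$. Thus Lemma \ref{EG} gives
$2e(A)+2s\leq(2k-2)(|A|+1)$, which again suffices.
\end{proof}

The clique and the independent set of $S_{n,k}$ form an equitable partition,
for which $Q(S_{n,k})$ has the quotient matrix
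$\left(\begin{smallmatrix}n+k-2&n-k\\k&k\end{smallmatrix}\right)$. Hence
$q(S_{n,k})$ is the larger root of
\[
f(z)=z^{2}-(n+2k-2)z+2k(k-1).
\]
The row of $Q(G)$ indexed by $v$ has sum $2d(v)$. Therefore the same row of
the matrix $f(Q(G))$ has sum $2r(v)$, where
\begin{equation}
r(v)=d(v)^{2}+\sum_{u\in\Gamma(v)}d(u)-(n+2k-2)d(v)+k(k-1). \label{r}
\end{equation}

\begin{lemma}
\label{rows} We have $r(v)\leq(k+3)j$ for $v\in T$, and
$r(v)\leq(k+3)j-d(v)$ for $v\notin T$.
\end{lemma}

\begin{proof}
Let $v\in T$. Then $t\geq1$, and Lemma \ref{sparse} yields
\[
2e(G)\leq t(t-1)+2t(n-t)+2j(n-t)=t(t-1)+2k(n-t).
\]
Since $d(v)=n-1$ and $\sum_{u\in\Gamma(v)}d(u)=2e(G)-(n-1)$, we get
\[
r(v)=2e(G)-2k(n-1)+k(k-1)\leq j^{2}+j\leq(k+3)j.
\]

Now let $v\notin T$. Choose a nonneighbor $b\neq v$ of $v$, define $A$ and $s$
as in Lemma \ref{local}, and write $d=d(v)=|A|+t$. Exactly $n-1-d$ vertices
lie outside $\Gamma(v)\cup\{b\}$, and $b$ has $t+s$ neighbors in $\Gamma(v)$.
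Also $2e(\Gamma(v))=t(t-1)+2t|A|+2e(A)$. So, by Lemma \ref{local},
\begin{align*}
\sum_{u\in\Gamma(v)}d(u)&\leq d(n-1-d)+2e(\Gamma(v))+t+s\\
&=d(n-1-d)+t^{2}+2t|A|+2e(A)+s\\
&\leq d(n-1-d)+t^{2}+(2k-2)(d-t)+4j.
\end{align*}
Substituting this in (\ref{r}) and using $t=k-j$, we obtain
\[
r(v)+d\leq t^{2}-(2k-2)t+4j+k(k-1)=j^{2}+2j+k.
\]
The right side equals $(k+3)j-(j-1)(k-j)$, which is at most $(k+3)j$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a $C_{2k+1}$-free graph on $n$ vertices with
$q=q(G)\geq q(S_{n,k})$. We must show that $G=S_{n,k}$. If $G$ has $k$
dominating vertices, then the other $n-k$ vertices span no edge by
Lemma \ref{sparse}, and we are done. So suppose that the set $T$ of all
dominating vertices has size $k-j$, where $1\leq j\leq k$.

Since $q(S_{n,k})$ is the larger root of $f$, and
$f(n+2k-3)=2k(k-1)-(n+2k-3)<0$, we have
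\[
f(q)\geq0\qquad\text{and}\qquad q>n+2k-3.
\]
Let $\mathbf{x}=(x_{v})$ be a nonnegative eigenvector of $Q(G)$ for $q$, scaled
so that $\sum_{v}x_{v}=1$. The matrices $Q(G)$ and $f(Q(G))$ are symmetric, so
summing the entries of $Q(G)\mathbf{x}=q\mathbf{x}$ and of
$f(Q(G))\mathbf{x}=f(q)\mathbf{x}$ gives
\[
\sum_{v}d(v)x_{v}=\frac{q}{2}\qquad\text{and}\qquad
\sum_{v}r(v)x_{v}=\frac{f(q)}{2}\geq0.
\]
The second relation and Lemma \ref{rows} imply that
\begin{equation}
\sum_{v\notin T}d(v)x_{v}\leq(k+3)j. \label{upper}
\end{equation}

At a vertex $w\in T$, the eigenequation reads $qx_{w}=(n-1)x_{w}+(1-x_{w})$.
Thus $x_{w}=1/(q-n+2)<1/(2k-1)$. As $q>n$, the first relation now gives
\[
\sum_{v\notin T}d(v)x_{v}=\frac{q}{2}-(n-1)\sum_{w\in T}x_{w}
>\frac{n}{2}-\frac{(k-j)n}{2k-1}=\frac{(2j-1)n}{4k-2}\geq(k+3)j,
\]
where the last step uses $2j-1\geq j$ and $n\geq(4k-2)(k+3)$. This contradicts
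(\ref{upper}), and the theorem follows.
\end{proof}

\end{document}
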